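\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\L{\mathcal L}
\def\m{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{Poles and Newton polyhedra of iterated derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Two basic questions are asked about the degrees of the iterates of a rational map. What kind of number is their rate of growth (see \cite{BV,FJ,BDJ})? How slowly can they grow without being bounded (see \cite{CX})? The same questions arise in continuous time. The flow of a vector field $\xi$ acts on a function $f$ by the series
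$$e^{t\xi}f=\sum_{j\ge0}\xi^jf\,\frac{t^j}{j!},$$
and the iterated derivatives $\xi^jf$ take the place of the iterates. In this paper we answer both questions for vector fields in any dimension.

Let $\xi$ be a polynomial vector field on $\C^n$, and let $f$ be a polynomial which no power of $\xi$ annihilates. We prove that
$$\lambda=\limsup_{j\to\infty}\frac{\deg\xi^jf}{j}$$
is a \emph{rational} number, and that $\limsup_j(\deg\xi^jf-\lambda j)$ is finite. There is no intermediate growth: the degrees are either bounded, or at least $cj$ for some $c>0$ and all large $j$. This alternative holds for rational vector fields too. We also show that the closed convex hull of the exponents of the series $e^{t\xi}f$ is a rational polyhedron in $\R^{n+1}$. Finally, for fields of a given degree and dimension, the largest growth rate of the coordinate functions takes only finitely many values.

Behind these statements is a description of the poles of $\xi^jf$ along all divisors on all birational models. For any rational vector field and any rational function on a variety, with all $\xi^jf$ non-zero, we construct a smooth projective model, a nef $\Q$-divisor $D$ and a divisor $A$ on it such that
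$$\Div(\xi^jf)+jD+A\ge0\qquad\text{for all }j.$$
Along every divisorial valuation this estimate is exact up to a constant for infinitely many $j$. This is the main theorem (Theorem \ref{main}).

The closest earlier results concern \emph{linear} equations. At a point of a curve, $\lambda$ is then essentially the Poincar\'e--Katz rank, whose rationality is classical \cite{Katz,GL}. Dwork and Robba \cite{DR2} bounded the growth of non-Archimedean solutions in their disc of convergence. The dependence of the radius of this disc on the valuation is studied in \cite{Bal,PP}. Kedlaya \cite{Ked} showed that the irregularity of a flat meromorphic connection is given by a nef divisor on a single model, and our main theorem is a nonlinear counterpart of this. For supports of algebraic series see \cite{ADR}, and for plane fields with bounded degrees see \cite{BM}. To our knowledge, neither the rationality of $\lambda$ nor the absence of intermediate growth was known for general nonlinear fields. We do not use reduction of singularities of vector fields, for which see \cite{MP} in dimension three and \cite[Appendix C]{Ent} in general. Hironaka's theorem is enough for us.

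The paper is arranged as follows. A valuation turns $e^{t\xi}f$ into a power series over a non-Archimedean field, with radius of convergence $e^{-\lambda}$. In Section \ref{sec-series} we show that the radius of a solution of an algebraic differential equation can be read off from the dominant terms of finitely many auxiliary series. In Section \ref{sec-index} we bound the indices of these terms independently of the valuation. Here we use that the initial point is free, so that the variational equation converges together with the solution. Section \ref{sec-main} contains the main theorem and Section \ref{sec-appl} the applications.

We point out one limitation. The rate $\lambda$ is an upper limit, and we do not prove that $\deg(\xi^jf)/j$ converges (see Remark \ref{rem-limit}).

\section{Power series solutions over a valued field}\label{sec-series}

\subsection{Preliminaries on norms of power series}\label{sub-norms}
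Throughout, $F\supset\C$ is a field which is complete for a non-Archimedean absolute value. We assume that the absolute value is trivial on $\C$ and that the group $|F^*|$ is countable. In particular, non-zero integers have absolute value $1$.

Fix $R>0$ and let $g=\sum g_jt^j\in F[[t]]$. The term $g_jt^j$ has \emph{index} $j$ and \emph{size} $|g_j|R^j$. Put
$$|g|_R=\sup_j|g_j|R^j,\qquad \beta(g)=\limsup_{j\to\infty}|g_j|R^j.$$
We call $g$ \emph{bounded} (at $R$) if $|g|_R<\infty$. Bounded series form a ring on which $|\cdot|_R$ is multiplicative, and $|g'|_R\le|g|_R/R$. The number $\beta(g)$ is the distance from $g$ to $F[t]$. Clearly $\beta(g+h)=\beta(g)$ if $h$ is a polynomial or if $|h|_R<\beta(g)$.

A term $ct^\nu$ of $g$ is called \emph{leading} if $|g-ct^\nu|_R<|g|_R$. If $g$ has a leading term, then $\beta(g)<|g|_R$.

We will need the following observation. For any $c_0,\dots,c_m\in F$ and all large integers $j$,
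\begin{equation}\label{eq-chi}
\Big|\sum_ic_i\,j(j-1)\cdots(j-i+1)\Big|=\max_i|c_i|.
\end{equation}
Indeed, a non-zero polynomial over the residue field has finitely many integer roots.

For $P\in F[Y_0,\dots,Y_m]$ we write $P(y)=P(y,y',\dots,y^{(m)})$. For a multi-index $\alpha=(\alpha_0,\dots,\alpha_m)$ put
$$P_\alpha=\frac{\partial^\alpha P}{\alpha!},\qquad |\alpha|=\sum\alpha_i,\qquad \wt\alpha=\sum i\alpha_i,\qquad z^\alpha=\prod(z^{(i)})^{\alpha_i}.$$
Then
$$P(y+z)=\sum_\alpha P_\alpha(y)z^\alpha,\qquad |z^\alpha|_R\le R^{-\wt\alpha}|z|_R^{|\alpha|}.$$

\subsection{Solutions at the boundary of the disc of convergence}
In this subsection $y\in F[[t]]$ has radius of convergence exactly $R$, with $0<R<\infty$. We assume that $y$ is bounded at $R$ and that $P(y)=0$ for a non-zero $P\in F[Y_0,\dots,Y_m]$. The first lemma is a Hensel-type statement of the kind used in \cite{DR1}.

\begin{Lem}\label{lem-tail}
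We have $\beta(y)>0$.
\end{Lem}
\begin{proof}
Suppose that $\beta(y)=0$. Then $y$ and all $P_\alpha(y)$ are limits of polynomials in the norm $|\cdot|_R$. Replace $P$ by a non-zero $P_\gamma$ which vanishes at $y$ and has $|\gamma|$ as large as possible. Then the operator $Lz=\sum_{|\alpha|=1}P_\alpha(y)z^\alpha$ is not zero.

Expand $L$ into monomials $ct^e(d/dt)^i$, and let $\ell$ be the maximum of the numbers $|c|R^{e-i}$. Let $L_0$ be the sum of the finitely many monomials attaining it, and let $\nu$ be the largest value of $e-i$ among them. Thus
$$L_0t^j=\chi(j)t^{j+\nu}+\text{terms of lower index}$$
for a polynomial $\chi$. For $R'\ge R$ put $\ell'=\ell(R'/R)^\nu$. At the radius $R'$ every term of $L_0t^j$ has size at most $\ell'R'^j$. By \eqref{eq-chi}, the first term has exactly this size for all $j>k$, if $k$ is large.

Let $\Pi$ delete the terms of index at most $k+\nu$. The map
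$$\Lambda=\Pi L_0:\ t^{k+1}F[t]\longrightarrow t^{k+1+\nu}F[t]$$
is triangular and bijective. Induction on the index gives $|\Lambda^{-1}h|_{R'}\le|h|_{R'}/\ell'$, first for monomials $h$ and then for all $h$. So $\Lambda^{-1}$ extends to the completions.

Let $a$ be the sum of the terms of $y$ of index at most $k$. Write
$$P(a+z)-L_0z=\sum_\alpha b_\alpha z^\alpha,\qquad b_\alpha\in F[t].$$
As $k\to\infty$, the $b_\alpha$ tend to $0$ for $\alpha=0$, to the coefficients of $L-L_0$ for $|\alpha|=1$, and to $P_\alpha(y)$ for $|\alpha|\ge2$. Hence we can choose first a small $\eta>0$ and then a large $k$ so that $|y-a|_R\le\eta$ and
$$|b_\alpha|_R\,R^{-\wt\alpha}\eta^{|\alpha|}<\ell\eta\qquad\text{for all }\alpha.$$
The $b_\alpha$ are polynomials, so these inequalities remain true with $R',\ell'$ in place of $R,\ell$ for some $R'>R$.

It follows that
$$\Psi(z)=-\Lambda^{-1}\Pi\big(P(a+z)-L_0z\big)$$
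is a contraction of the closed ball of radius $\eta$ in the completion of $t^{k+1}F[t]$, for each of the norms $|\cdot|_R$ and $|\cdot|_{R'}$. Its fixed point in the first ball is $y-a$. The second ball is contained in the first, so it has the same fixed point. Thus $y$ converges at the radius $R'>R$, a contradiction.
\end{proof}

The next proof differentiates $P$ until it becomes essentially linear. This device goes back to the theory of immediate extensions of valued fields \cite{Kap}; for differential fields see \cite{ADH}.

\begin{Lem}\label{lem-tie}
Suppose that every non-zero series $P_\alpha(y)$ has a leading term $c_\alpha t^{\nu_\alpha}$. Then there are $\alpha,\alpha'$ such that
$$\nu_\alpha-\wt\alpha\ne\nu_{\alpha'}-\wt\alpha',\qquad
|c_\alpha|R^{\nu_\alpha-\wt\alpha}=|c_{\alpha'}|R^{\nu_{\alpha'}-\wt\alpha'}.$$
\end{Lem}
\begin{proof}
Assume that there is no such pair. Put $\beta=\beta(y)$, which is positive by Lemma \ref{lem-tail}. The numbers $|P_\alpha(y)|_RR^{-\wt\alpha}\beta^{|\alpha|}$ are not all zero, since some $P_\alpha$ is a non-zero constant. Among the $\alpha$ for which this number is maximal, choose one with the largest $|\alpha|$. Since $P(y)=0$, we have $\alpha\ne0$. Lower a positive entry of $\alpha$ by one, call the result $\gamma$, and put $Q=P_\gamma$.

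Each $Q_\mu$ is a positive integer multiple of $P_{\gamma+\mu}$. Put $q_\mu=|Q_\mu(y)|_RR^{-\wt\mu}$ and $\ell=\max_{|\mu|=1}q_\mu$. By the choice of $\alpha$ we have $\ell>0$ and
\begin{equation}\label{eq-Q}
|Q(y)|_R\le\ell\beta,\qquad q_\mu\beta^{|\mu|}<\ell\beta\quad\text{for }|\mu|\ge2.
\end{equation}
In the operator $Lz=\sum_{|\mu|=1}Q_\mu(y)z^\mu$ keep only the coefficients with $q_\mu=\ell$, and replace them by their leading terms. We get an operator $L_0$ such that $L-L_0$ has norm less than $\ell$. By our assumption all monomials of $L_0$ shift indices by the same integer $\nu$. So $L_0t^j=\chi(j)t^{j+\nu}$, and \eqref{eq-chi} gives $|\chi(j)|R^\nu=\ell$ for large $j$.

Write $y=a+z$, where $a$ is a long initial part of $y$. Then $\beta(L_0z)=\ell\beta$, and $|z|_R$ is as close to $\beta$ as we wish. By Taylor's formula and \eqref{eq-Q},
$$Q(a)=Q(y)-L_0z+h,\qquad |h|_R<\ell\beta.$$
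Since $Q(a)$ is a polynomial, $\beta(Q(y))=\ell\beta$. In particular $Q(y)\ne0$, so $Q(y)$ has a leading term. But then $\beta(Q(y))<|Q(y)|_R\le\ell\beta$, a contradiction.
\end{proof}

\begin{Def}
A bounded series is \emph{$M$-determined} (at $R$) if it is zero, or has a leading term of index at most $M$, or has two non-zero terms of index at most $M$ with equal sizes.
\end{Def}

\begin{Cor}\label{cor-radius}
Suppose that all $P_\alpha(y)$ are $M$-determined. Then $R^e=|c/c'|$, where $e$ is an integer with $1\le e\le M+m\deg P$, and $c,c'$ are non-zero coefficients of index at most $M$ of some of the series $P_\alpha(y)$.
\end{Cor}
\begin{proof}
This is clear if one of the series has two non-zero terms of index at most $M$ with equal sizes. Otherwise apply Lemma \ref{lem-tie}.
\end{proof}

\section{Dominant terms of a function along a trajectory}\label{sec-index}

\subsection{A finiteness lemma for differential forms}
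The following lemma is a relative of the finiteness of asymptotic critical values (compare \cite{KOS}).

\begin{Lem}\label{lem-sard}
Let $r_0,\dots,r_m$ be regular functions and $g_1,g_2$ invertible regular functions on a smooth complex affine variety $U$. There is a finite set $\Sigma\subset\C$ with the following property. Let $\Omega\supset\C$ be a field with a non-Archimedean absolute value trivial on $\C$, and let $\nu\in\C$. Suppose that in the cotangent space at a point $q\in U(\Omega)$ we have
\begin{equation}\label{eq-form}
dr_0=b_1\frac{dg_1}{g_1}+b_2\frac{dg_2}{g_2}+\sum_{i=1}^mc_i\,dr_i
\end{equation}
with $|b_1|,|b_2|<1$ and $|c_i|\le1$. Suppose also that $|r_0(q)-\nu|<1$ and that $|r_i(q)|<1$ for $i\ge1$. Then $\nu\in\Sigma$.
\end{Lem}
\begin{proof}
Regard $b_1,b_2,c_1,\dots,c_m$ as coordinates on $\C^{m+2}$. Equation \eqref{eq-form} defines a closed subset of $U\times\C^{m+2}$. Let $Z$ be one of its irreducible components. Then \eqref{eq-form} is an identity between differential forms on $Z$. Let $B\subset\C[Z]$ be the subalgebra generated by all the $r_i,b_i,c_i$. Let $\mathfrak p\subset B$ be a prime which is minimal over the ideal $I=(b_1,b_2,r_1,\dots,r_m)$.

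We claim that $r_0$ is congruent to a complex number modulo $\mathfrak p$. If $\mathfrak p=0$, then $dr_0=0$ on $Z$ and the claim holds. If $\mathfrak p\ne0$, take a normal model of $\C(Z)$, proper over $\Spec B$, on which $\mathfrak p$ generates an invertible ideal. Some prime divisor of this model dominates $V(\mathfrak p)$. Let $(\mathcal O,\m)$ be its local ring.

Suppose that the residue of $r_0$ is transcendental over $\C$. Then $r_0$ and a uniformizer of $\mathcal O$ are part of a system of \'etale coordinates. The derivation $\partial=\partial/\partial r_0$ preserves $\mathcal O$ and kills the uniformizer, so $\partial h/h\in\mathcal O$ for every $h\in\C(Z)^*$. Evaluating \eqref{eq-form} on $\partial$, we get $1\in\m$. This contradiction proves the claim.

Let $\Sigma$ consist of the numbers obtained from all pairs $(Z,\mathfrak p)$. The data in the statement form an $\Omega$-point of some $Z$, which maps $B$ to the valuation ring of $\Omega$. The preimage of the maximal ideal is a prime containing $I$ and $r_0-\nu$. It contains some $\mathfrak p$, so $\nu\in\Sigma$.
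\end{proof}

\subsection{Vectors of Laurent series}
Call $R>0$ \emph{generic} if $R^e\notin|F^*|$ for all integers $e\ne0$. All but countably many $R$ are generic. For such $R$ let $\L_R$ be the ring of series $\sum_{e\in\Z}g_et^e$ over $F$ with $|g_e|R^e\to0$ as $|e|\to\infty$. Distinct non-zero terms have distinct sizes, so every non-zero $g\in\L_R$ has a leading term. Hence $\L_R$ is a field with absolute value $|\cdot|_R$.

Put $\theta=t\,d/dt$. If $\nu$ is the index of the leading term of $g$, then
\begin{equation}\label{eq-theta}
|\theta g/g-\nu|_R<1.
\end{equation}
Moreover $|h|_R\le1$ implies $|\theta h|_R<1$, since only a constant term can have size~$1$.

\begin{Lem}\label{lem-vector}
Every vector $w\in\L_R^m$ satisfies a relation
$$\theta w=bw+\sum_{i=1}^mc_i\,\theta^{i+1}w$$
with $b,c_i\in\L_R$, $|b|_R<1$ and $|c_i|_R\le1$.
\end{Lem}
\begin{proof}
We may assume that $w\ne0$. Write $w=\sum w_et^e$ with $w_e\in F^m$. Let $V$ be the span of the $w_e$ and let $k=\dim V$. Choose $e_1,\dots,e_k$ maximizing
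$$|\det(w_{e_1},\dots,w_{e_k})|\,R^{e_1+\dots+e_k},$$
the determinant being taken in a fixed basis of $V$. The $e_l$ are distinct, and the vectors $t^{e_l}w_{e_l}$ form a basis of $V\otimes\L_R$. Let $\Lambda$ be the lattice which they span over the valuation ring of $\L_R$, and let $\m$ be the maximal ideal of this ring.

By Cramer's rule, each coordinate of $w$ in this basis has constant term $1$ and has no term of size greater than $1$. As $R$ is generic, it is congruent to $1$ modulo $\m$. So the coordinates of $\theta^jw$ are congruent to $(e_1^j,\dots,e_k^j)$. By the Vandermonde formula, $w,\theta w,\dots,\theta^{k-1}w$ is a basis of $\Lambda$.

The polynomial $\chi(X)=X\prod_{e_l\ne0}(1-X/e_l)$ vanishes at every $e_l$. Therefore $\chi(\theta)w\in\m\Lambda$, that is,
$$\chi(\theta)w-\sum_{j<k}\mu_j\theta^jw=0,\qquad \mu_j\in\m.$$
This relation has order at most $m+1$, and its coefficients have absolute value at most $1$. The coefficient of $w$ lies in $\m$, and that of $\theta w$ is a unit. It remains to solve for $\theta w$.
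\end{proof}

\subsection{A bound for the index of the dominant term}
Let $S$ be a finitely generated domain which is \'etale over $\C[z_1,\dots,z_m]$. Put $\partial_i=\partial/\partial z_i$, and let $\xi$ be a $\C$-derivation of $S$. A homomorphism of $\C$-algebras $p:S\to F$ has a \emph{trajectory}
$$T_p:S\to F[[t]],\qquad T_p(g)=\sum_jp(\xi^jg)\,\frac{t^j}{j!}.$$
This is a ring homomorphism which takes $\xi$ to $d/dt$. The \emph{variational matrix} of $p$ is the matrix $J$ over $F[[t]]$ defined by
$$J'_{il}=\sum_kT_p(\partial_k\xi z_i)\,J_{kl},\qquad J(0)=I.$$

\begin{Def}
We call $p$ \emph{$R$-admissible} if all the series $T_p(g)$, $g\in S$, and all the entries of $J$ are quotients of series converging for $|t|<R$.
\end{Def}

\begin{Th}\label{th-index}
For each $g\in S$ there is a number $N(g)$, independent of $F$, $p$ and $R$, with the following property. If $p$ is $R$-admissible and $T_p(g)$ converges for $|t|<R$, then
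$$|T_p(g)|_R=\max_{j\le N(g)}|p(\xi^jg)|R^j.$$
In particular $T_p(g)$ is bounded at $R$.
\end{Th}
\begin{proof}
We may assume that $T_p(g)\ne0$. On the ring $S'=S[t,t^{-1},g^{-1}]$ consider the derivation $\Theta=t(\partial/\partial t+\xi)$, and put $r_0=\Theta g/g$ and $r_i=\Theta^ir_0$. Apply Lemma \ref{lem-sard} to $U=\Spec S'$ with $g_1=t$ and $g_2=g$. Let $N(g)\ge0$ be an integer bounding the integers in $\Sigma$.

Take a generic $\rho<R$. The trajectory extends to a homomorphism $q:S'\to\L_\rho$ with $q(t)=t$ and $q\Theta=\theta q$. Let $\nu$ be the index of the leading term of $q(g)$. By \eqref{eq-theta} and the sentence following it, $|q(r_0)-\nu|_\rho<1$ and $|q(r_i)|_\rho<1$ for all $i\ge1$.

Define tangent vectors $D_1,\dots,D_m$ to $U$ at $q$ by
$$D_lh=\sum_iq(\partial_ih)J_{il}\quad(h\in S),\qquad D_lt=0.$$
Since $\det J\ne0$, they form a basis of the kernel of $dt$. The difference $D_l\Theta-\theta D_l$ is also a tangent vector at $q$. It kills $t$, and it kills the $z_i$ by the definition of $J$. Hence it is zero. Therefore the vector $w=(D_lg/q(g))_l$ satisfies $\theta^{i+1}w=(D_lr_i)_l$ for $i\ge0$.

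With $b$ and $c_i$ from Lemma \ref{lem-vector}, the covector
$$\omega=dr_0-b\,\frac{dg}{g}-\sum_{i=1}^mc_i\,dr_i$$
kills all $D_l$. So $\omega=b_1\,dt/t$. Evaluating on $\Theta$, we find
$$b_1=q(r_1)-b\,q(r_0)-\sum_{i=1}^mc_i\,q(r_{i+1}),$$
whence $|b_1|_\rho<1$. Lemma \ref{lem-sard} gives $\nu\le N(g)$. Thus for every $k$ we have
$$|p(\xi^kg)|\rho^k\le\max_{j\le N(g)}|p(\xi^jg)|\rho^j.$$
Letting $\rho\to R$ finishes the proof.
\end{proof}

\begin{Cor}\label{cor-det}
Under the same assumptions, $T_p(g)$ is $M(g)$-determined at $R$, where $M(g)=N(g)+1+N(\xi^{N(g)+1}g)$.
\end{Cor}
\begin{proof}
The largest size of a term of $T_p(g)$ is attained at an index at most $N(g)$. Apply the theorem to $\xi^{N(g)+1}g$. It shows that the largest size among the terms of index greater than $N(g)$ is attained at an index at most $M(g)$. So if $T_p(g)\ne0$ and its non-zero terms of index at most $M(g)$ have distinct sizes, then the largest of them is leading.
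\end{proof}

\section{The divisor associated to a vector field and a function}\label{sec-main}

\subsection{Preliminaries on monomial valuations}
Let $K$ be a finitely generated field over $\C$. Let $\mathcal O$ be the local ring of a point, not necessarily closed, on a smooth model of $K$. Choose a regular system of parameters $u_1,\dots,u_k$ of $\mathcal O$ and weights $a\in\R_{\ge0}^k$. For $g\in\mathcal O\setminus\{0\}$ let $v_a(g)$ be the largest $s$ such that $g$ lies in the ideal generated by the monomials in the $u_i$ of weight at least $s$. This defines a valuation of $K$, and valuations obtained in this way are called \emph{monomial} (see \cite[Section 3.1]{JM}). For $g\in\mathcal O\setminus\{0\}$ the function $a\mapsto v_a(g)$ is the minimum of finitely many linear forms.

A \emph{divisorial} valuation is the order $\ord_E$ along a prime divisor $E$ on a smooth model. It is monomial.

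If $v$ is monomial, then the completion of $K$ for $|\cdot|=e^{-v}$ is a field $F$ as in Section \ref{sub-norms}. Moreover, for every $\C$-derivation $\partial$ of $K$ there is a constant $C$ such that
\begin{equation}\label{eq-der}
|\partial g|\le C|g|\qquad\text{for all }g\in K.
\end{equation}
Indeed, a non-zero multiple of $\partial$ preserves $\mathcal O$, and such a derivation lowers $v_a$ by at most $\max a_i$.

\subsection{The rate of growth along a valuation}\label{sub-rate}
Fix a $\C$-derivation $\xi$ of $K$ and an element $f\in K$ with $\xi^jf\ne0$ for all $j$. For a monomial valuation $v$ put
$$\lambda(v)=\limsup_{j\to\infty}\frac{-v(\xi^jf)}{j}.$$

\begin{Prop}\label{prop-rate}
There are integers $N\ge0$, $e\ge1$ and elements $h_1,\dots,h_r\in K^*$ such that the following holds for every monomial valuation $v$.
\begin{enumerate}
\item The number $\lambda(v)$ is finite, and for all $s\ge\lambda(v)$ and all $j$,
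$$-v(\xi^jf)-sj\le\max_{i\le N}\big(-v(\xi^if)-si\big).$$
\item $\limsup_j\big(-v(\xi^jf)-\lambda(v)j\big)>-\infty$.
\item $\lambda(v)$ is one of the numbers $v(h_1)/e,\dots,v(h_r)/e$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $m$ be the least integer such that $f,\xi f,\dots,\xi^mf$ are algebraically dependent over $\C$. Let $P\in\C[Y_0,\dots,Y_m]$ be an irreducible relation between them, and let $\sigma\ne0$ be the value of $\partial P/\partial Y_m$ on them. The ring
$$S=\C[f,\xi f,\dots,\xi^mf,\sigma^{-1}]$$
is stable under $\xi$. It is \'etale over $\C[z_1,\dots,z_m]$, where $z_i=\xi^{i-1}f$. None of this depends on $v$.

Let $F$ be the completion of $K$ at $v$ and let $p:S\to F$ be the inclusion. The series $y=T_p(f)$ satisfies $P(y)=0$, and its radius of convergence is $R=e^{-\lambda(v)}$. We have $R>0$, because $\xi^jf$ is a polynomial of degree $O(j)$ in the generators of $S$.

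We claim that $p$ is $\rho$-admissible for every finite $\rho\le R$. The series $T_p(\xi^if)=y^{(i)}$ converge for $|t|<R$, so the condition on the trajectory holds. Extend each $\partial_l$ to a derivation of $K$, and apply it to series coefficientwise. Then $\partial_lT_p$ is a derivation along $T_p$ which takes $\xi$ to $d/dt$. Hence $J_{il}=\partial_lT_p(z_i)$. By \eqref{eq-der} these series also converge for $|t|<R$, and the claim follows.

Theorem \ref{th-index}, applied to $g=f$ at the radius $e^{-s}$, gives the inequality in (1) with $N=N(f)$. If $R$ were infinite, we could let $s\to-\infty$ and get $\xi^{N+1}f=0$. So $R$ is finite and $y$ is bounded at $R$. Now (2) is Lemma \ref{lem-tail}.

Finally, $P_\alpha(y)=T_p(g_\alpha)$, where $g_\alpha=P_\alpha(f,\dots,\xi^mf)$. By Corollary \ref{cor-det} these series are $M$-determined at $R$, with $M$ independent of $v$. By Corollary \ref{cor-radius}, $\lambda(v)=v(c/c')/e'$, where $1\le e'\le M+m\deg P$ and $c,c'$ belong to the finite set of non-zero elements $\xi^jg_\alpha$ with $j\le M$. Passing to a common denominator gives (3).
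\end{proof}

\begin{Lem}\label{lem-cont}
Fix $\mathcal O$ and $u_1,\dots,u_k$ as above. The function $a\mapsto\lambda(v_a)$ is continuous on $\R^k_{>0}$, and also on every segment joining a point of $\R^k_{>0}$ to a point of $\R^k_{\ge0}$.
\end{Lem}
\begin{proof}
Choose a non-zero $h\in\mathcal O$ such that $hf\in\mathcal O$ and $h\xi$ preserves $\mathcal O$. By induction, $h^{2j+1}\xi^jf\in\mathcal O$ for all $j$. Thus
$$\varphi(a)=\lambda(v_a)-2v_a(h)=\limsup_j\frac{-v_a(h^{2j+1}\xi^jf)}{j}$$
is a finite convex function on $\R^k_{\ge0}$. So it is continuous in the interior and upper semicontinuous on segments. The same is then true of $\lambda(v_a)$.

It remains to check lower semicontinuity. By part (3) of Proposition \ref{prop-rate}, $\lambda(v_a)$ is locally bounded. Suppose that $a_l\to a$ and $\lambda(v_{a_l})\to s$. Passing to the limit in part (1), we see that $-v_a(\xi^jf)-sj$ is bounded from above. Hence $\lambda(v_a)\le s$.
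\end{proof}

\subsection{Poles of iterated derivatives: main theorem}
For a $\Q$-divisor $D$ on a smooth projective model and a divisorial valuation $v=\ord_E$, we write $v(D)$ for the coefficient of $E$ in the pull-back of $D$.

\begin{Th}[Main theorem]\label{main}
Let $\xi$ be a $\C$-derivation of a finitely generated field $K\supset\C$. Let $f\in K$ satisfy $\xi^jf\ne0$ for all $j$. Then there are a smooth projective model $X$ of $K$, a nef $\Q$-divisor $D$ and a divisor $A$ on $X$ such that:
\begin{enumerate}
\item the divisor $G_j=\Div(\xi^jf)+jD+A$ is effective for all $j$;
\item for every divisorial valuation $v$ of $K$ we have $\liminf_jv(G_j)<\infty$.
\end{enumerate}
In particular $\lambda(v)=v(D)\in\Q$ for every divisorial valuation $v$.
\end{Th}
\begin{proof}
Take $N$, $e$ and $h_1,\dots,h_r$ from Proposition \ref{prop-rate}. Call a local ring $\mathcal O$ of a smooth model \emph{good} if it has the following two properties. In some regular system of parameters $u_1,\dots,u_k$, every $h_i$ is a unit times a Laurent monomial. For all $i,i'$, one of $h_i/h_{i'}$ and $h_{i'}/h_i$ lies in $\mathcal O$.

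By Hironaka's theorem \cite{Hir} there is a smooth projective model $X$ on which all $h_i/h_{i'}$ define morphisms to $\mathbb P^1$ and the divisors of the $h_i$ are supported on a simple normal crossings divisor. All local rings of $X$ are good. Put
$$D=\sum_E\lambda(\ord_E)\,E,$$
where $E$ runs over the prime divisors of $X$. By Proposition \ref{prop-rate}(3) the sum is finite and has rational coefficients.

Let $\mathcal O$ be good. The functions $a\mapsto v_a(h_i)$ are linear, and any two of them either coincide or differ at every point of $\R^k_{>0}$. By Lemma \ref{lem-cont} and Proposition \ref{prop-rate}(3), the function $\lambda(v_a)$ equals a single one of the functions $v_a(h_i)/e$ on $\R^k_{>0}$, and hence on $\R^k_{\ge0}$. In particular the order valuation $v_{(1,\dots,1)}$ of $\mathcal O$ satisfies
\begin{equation}\label{eq-add}
\lambda(v_{(1,\dots,1)})=\sum_i\lambda(\ord_{u_i}).
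\end{equation}
Also, $\lambda$ vanishes on all prime divisors of $\Spec\mathcal O$ other than the $\{u_i=0\}$.

Now let $v$ be divisorial. Let $\mathcal O_0$ be the local ring of its center on $X$, and let $\mathcal O_{l+1}$ be the local ring of its center on the blow-up of the maximal ideal of $\mathcal O_l$. All these rings are good. By Zariski's lemma \cite[Lemma 2.45]{KM}, one of them is the valuation ring of $v$.

We show by induction on $l$ that $\lambda(\ord_E)=\ord_E(D)$ for all prime divisors $E$ of $\Spec\mathcal O_l$. For $l=0$ this is the definition of $D$. If it holds for $l$, then the pull-back of $D$ to $\Spec\mathcal O_l$ is $\sum\lambda(\ord_{u_i})\{u_i=0\}$. The only new prime divisor of $\Spec\mathcal O_{l+1}$ corresponds to the order valuation of $\mathcal O_l$, and for it the claim is \eqref{eq-add}. We conclude that $\lambda(v)=v(D)$.

Choose $A$ so that $G_0,\dots,G_N$ are effective. Statements (1) and (2) now follow from parts (1) and (2) of Proposition \ref{prop-rate}.

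It remains to prove that $D$ is nef. Put $n=\dim X$. For $n=1$ this follows from (1) by taking degrees. Let $n\ge2$ and let $C\subset X$ be an irreducible curve. Take a birational morphism $\pi:X'\to X$, with $X'$ smooth and projective, and a prime divisor $E\subset X'$ with $\pi(E)=C$. Let $H$ be ample on $X'$. The divisor $\pi^*G_j-\ord_E(G_j)E$ is effective and does not contain $E$, so
$$\big(j\pi^*D+\pi^*A-\ord_E(G_j)E\big)\cdot E\cdot H^{n-2}\ge0.$$
Divide by $j$, and let $j\to\infty$ along a sequence for which $\ord_E(G_j)$ is bounded. Since $\pi_*(E\cdot H^{n-2})$ is a positive multiple of $C$, we get $D\cdot C\ge0$.
\end{proof}

\section{Applications}\label{sec-appl}

\subsection{Degrees of iterated derivatives}
The degree of a rational function on $\C^n$ is the degree of its polar divisor on $\mathbb P^n$. We put $\deg0=0$.

\begin{Th}[Rationality of the growth rate]
Let $\xi$ be a polynomial vector field on $\C^n$ and let $f$ be a polynomial. There are a rational number $\lambda\ge0$ and a constant $C$ such that $\deg\xi^jf\le\lambda j+C$ for all $j$, and $\deg\xi^jf\ge\lambda j-C$ for infinitely many $j$.
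\end{Th}
\begin{proof}
If some $\xi^jf$ is zero, take $\lambda=0$. Otherwise apply Theorem \ref{main} to the order along the hyperplane at infinity.
\end{proof}

\begin{Th}[Absence of intermediate growth]\label{th-gap}
Let $\xi$ be a rational vector field on $\C^n$ and let $f$ be a rational function. Then either the functions $\xi^jf$ span a finite-dimensional space, or there are $c,C>0$ such that
$$cj\le\deg\xi^jf\le Cj\qquad\text{for all large }j.$$
\end{Th}
\begin{proof}
We may assume that no $\xi^jf$ is zero. The poles of these functions lie on finitely many prime divisors $E_1,\dots,E_k$ of $\mathbb P^n$. The upper bound follows from Proposition \ref{prop-rate}(1). If all $\lambda(\ord_{E_i})\le0$, the same inequality shows that the orders of the poles are bounded, so the span is finite-dimensional.

Suppose that $\lambda=\lambda(\ord_{E_i})>0$ for some $i$. We use the notation of the proof of Proposition \ref{prop-rate} for $v=\ord_{E_i}$. The formula $\|g\|=|T_p(g)|_R$ defines a non-Archimedean absolute value on $\C[f,\xi f,\dots]$ which is trivial on $\C$. Extend it to $\C(x_1,\dots,x_n)$. We have
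$$\|\xi^jf\|=|y^{(j)}|_R\ge\beta(y)e^{\lambda j}\qquad\text{for all }j,$$
and $\beta(y)>0$ by Lemma \ref{lem-tail}.

On the other hand, let $g\ne0$ have poles only on $E_1,\dots,E_k$. Then $g$ is a polynomial of degree at most $\deg g$ divided by a product of at most $\deg g$ factors from a fixed finite set of polynomials. Hence $\log\|g\|\le C'\deg g$ for a constant $C'>0$. Comparing the two estimates gives the lower bound.
\end{proof}

\subsection{The Newton polyhedron of a flow}
Let $\xi$ be a derivation of $\C[x_1^{\pm1},\dots,x_n^{\pm1}]$, and let $f$ be a Laurent polynomial with $\xi^jf\ne0$ for all $j$. Denote by $\Gamma\subset\Z\times\Z^n$ the set of pairs $(j,\mu)$ such that the monomial $t^jx^\mu$ occurs in $e^{t\xi}f$.

\begin{Th}\label{th-newton}
There are a finite set $\Gamma_0\subset\Gamma$ and a polytope $\Delta\subset\R^n$ with rational vertices such that
$$\overline{\operatorname{conv}\Gamma}=\operatorname{conv}\Gamma_0+\R_{\ge0}\cdot(\{1\}\times\Delta).$$
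\end{Th}
\begin{proof}
For $a\in\R^n$ and a Laurent polynomial $g\ne0$, let $-w_a(g)$ be the maximum of $\langle a,\mu\rangle$ over the exponents $\mu$ of $g$. The valuation $w_a$ is monomial on $(\mathbb P^1)^n$. The function $\lambda(a)=\lambda(w_a)$ is a finite upper limit of convex functions. So it is convex, and hence continuous.

By Proposition \ref{prop-rate}(3), at each point $\lambda(a)$ equals one of finitely many linear forms with rational coefficients. The differences of these forms define a hyperplane arrangement, and on each of its chambers $\lambda$ coincides with a single form. By convexity $\lambda$ is the maximum of the forms which arise in this way. Thus $\lambda$ is the support function of a rational polytope $\Delta$.

Let $\Gamma_0$ be the part of $\Gamma$ with $j\le N$. Consider the supremum of $\langle a,\mu\rangle-sj$ over $\Gamma$. For $s<\lambda(a)$ it is infinite. For $s\ge\lambda(a)$ it equals the maximum over $\Gamma_0$, by Proposition \ref{prop-rate}(1). So the two closed convex sets in the statement have the same support function.
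\end{proof}

\subsection{Vector fields of bounded degree}
For a polynomial vector field $\xi$ on $\C^n$ put
$$d_j(\xi)=\max_i\deg\xi^jx_i,\qquad \lambda(\xi)=\limsup_{j\to\infty}\frac{d_j(\xi)}{j}.$$

\begin{Th}
Given $n$ and $d\ge1$, there are a finite set $\Lambda\subset\Q$ and a constant $C$ such that every polynomial vector field $\xi$ of degree at most $d$ on $\C^n$ satisfies
$$\lambda(\xi)\in\Lambda,\qquad d_j(\xi)\le\lambda(\xi)j+C\quad\text{for all }j.$$
\end{Th}
\begin{proof}
We have $d_j(\xi)\le1+j(d-1)$, so $0\le\lambda(\xi)\le d-1$. By counting dimensions, the $n+1$ polynomials $x_i,\xi x_i,\dots,\xi^nx_i$ satisfy a non-zero relation $P$ whose degree is bounded in terms of $n$ and $d$. Hence the polynomials $P_\alpha(x_i,\dots,\xi^nx_i)$ have degree at most some $d'=d'(n,d)\ge1$.

Let $S=\C[a,b,x]$. Here the variables $a$ are the coefficients of the universal vector field of degree $d$, and the variables $b$ are those of the universal polynomial $g$ of degree $d'$. The universal field is a derivation of $S$ which kills $a$ and $b$. The numbers $N=N(g)$ and $M=M(g)$ depend only on $n$ and $d$.

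Let $F$ be the completion of $\C(x)$ along the hyperplane at infinity. Let $p:S\to F$ fix $x$, send $a$ to the coefficients of $\xi$, and send $b$ to arbitrary complex numbers. Put $R=e^{-\lambda(\xi)}$. We check that $p$ is $R$-admissible.

The series $y_i=T_p(x_i)$ converge for $|t|<R$. By \eqref{eq-der}, so does the block $J_0=(\partial y_i/\partial x_l)$ of the variational matrix. It satisfies $J_0'=BJ_0$ with $B$ convergent. The determinant $u=\det J_0$ satisfies $u'=(\operatorname{tr}B)u$, so $|\operatorname{tr}B|_\rho\le1/\rho$ for $\rho<R$. Therefore $u^{-1}=\exp(-\int_0^t\operatorname{tr}B)$ is bounded at every $\rho<R$, and $J_0^{-1}$ converges for $|t|<R$.

The only other non-constant block $J_1$ describes the variation of the $y_i$ with $a$. It satisfies $J_1'=BJ_1+B_1$ and $J_1(0)=0$, with $B_1$ convergent. So $J_1=J_0\int_0^tJ_0^{-1}B_1$ converges as well, and $p$ is $R$-admissible.

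Specializing $g$ to $x_i$ in Theorem \ref{th-index} gives $d_j(\xi)\le\lambda(\xi)j+1+N(d-1)$.

Suppose that $\lambda(\xi)>0$. Then some $y_i$ has radius of convergence exactly $R$. Specializing $g$ to $P_\alpha(x_i,\dots,\xi^nx_i)$ in Corollary \ref{cor-det}, we see that all $P_\alpha(y_i)$ are $M$-determined. By Corollary \ref{cor-radius}, $e\lambda(\xi)\in\Z$ for some $e$ with $1\le e\le M+n\deg P$. There are only finitely many such numbers in $[0,d-1]$.
\end{proof}

\subsection{Examples and a remaining question}

\begin{Ex}
Let $\xi=x_2\,\partial/\partial x_1+x_1^d\,\partial/\partial x_2$ with $d\ge2$, and let $f=x_1$. Give $x_1$ and $x_2$ the weights $2$ and $d+1$. Then $\xi^jf$ is homogeneous of weight $2+j(d-1)$. The equation $y''=y^d$ has no non-zero polynomial solutions, so pure powers of each variable occur in $\xi^jf$ for infinitely many $j$. Hence $\Delta$ is the segment with end points $(\frac{d-1}{2},0)$ and $(0,\frac{d-1}{d+1})$, and $\lambda=\frac{d-1}{2}$.
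\end{Ex}

\begin{Ex}
Theorem \ref{th-newton} fails for special families of solutions of an algebraic differential equation. The theta series $\sum_{k\in\Z}x^kt^{k^2}$ satisfies such an equation in $t$. But the degrees in $x$ of its non-zero coefficients grow like $\sqrt j$, and its Newton polygon has infinitely many vertices. It is essential that $e^{t\xi}f$ depends on a full set of initial conditions.
\end{Ex}

\begin{Rem}\label{rem-limit}
In Theorem \ref{main} we bound $v(G_j)$ only along a subsequence. For the remaining indices our lower bound on degrees is that of Theorem \ref{th-gap}, whose constant may be smaller than the growth rate. We do not know whether $v(G_j)$ is always bounded, or even always $o(j)$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem[ADR]{ADR} Aroca, F.; Decaup, J.; Rond, G. {\it The minimal cone of an algebraic Laurent series}. Math. Ann. 382 (2022).

\bibitem[ADH]{ADH} Aschenbrenner, M.; van den Dries, L.; van der Hoeven, J. {\it Asymptotic differential algebra and model theory of transseries}. Annals of Mathematics Studies 195, Princeton University Press, 2017.

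\bibitem[Bal]{Bal} Baldassarri, F. {\it Continuity of the radius of convergence of differential equations on $p$-adic analytic curves}. Invent. Math. 182 (2010).

\bibitem[BM]{BM} Bass, H.; Meisters, G. {\it Polynomial flows in the plane}. Adv. Math. 55 (1985).

\bibitem[BDJ]{BDJ} Bell, J.; Diller, J.; Jonsson, M. {\it A transcendental dynamical degree}. Acta Math. 225 (2020).

\bibitem[BV]{BV} Bellon, M.; Viallet, C.-M. {\it Algebraic entropy}. Comm. Math. Phys. 204 (1999).

\bibitem[CX]{CX} Cantat, S.; Xie, J. {\it On degrees of birational mappings}. Math. Res. Lett. 27 (2020).

\bibitem[DR1]{DR1} Dwork, B.; Robba, P. {\it On ordinary linear $p$-adic differential equations}. Trans. Amer. Math. Soc. 231 (1977).

\bibitem[DR2]{DR2} Dwork, B.; Robba, P. {\it Effective $p$-adic bounds for solutions of homogeneous linear differential equations}. Trans. Amer. Math. Soc. 259 (1980).

\bibitem[Ent]{Ent} {\it Entire curves on surfaces of general type}. Preprint, arXiv:2612.24584 (2026).

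\bibitem[FJ]{FJ} Favre, C.; Jonsson, M. {\it Eigenvaluations}. Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem[GL]{GL} G\'erard, R.; Levelt, A. H. M. {\it Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires}. Ann. Inst. Fourier 23 (1973).

\bibitem[Hir]{Hir} Hironaka, H. {\it Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}. Ann. of Math. 79 (1964).

\bibitem[JM]{JM} Jonsson, M.; Musta\c{t}\u{a}, M. {\it Valuations and asymptotic invariants for sequences of ideals}. Ann. Inst. Fourier 62 (2012).

\bibitem[Kap]{Kap} Kaplansky, I. {\it Maximal fields with valuations}. Duke Math. J. 9 (1942).

\bibitem[Katz]{Katz} Katz, N. {\it Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}. Publ. Math. IH\'ES 39 (1970).

\bibitem[Ked]{Ked} Kedlaya, K. {\it Good formal structures for flat meromorphic connections, III: irregularity and turning loci}. Publ. Res. Inst. Math. Sci. 57 (2021).

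\bibitem[KM]{KM} Koll\'ar, J.; Mori, S. {\it Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem[KOS]{KOS} Kurdyka, K.; Orro, P.; Simon, S. {\it Semialgebraic Sard theorem for generalized critical values}. J. Differential Geom. 56 (2000).

\bibitem[MP]{MP} McQuillan, M.; Panazzolo, D. {\it Almost \'etale resolution of foliations}. J. Differential Geom. 95 (2013).

\bibitem[PP]{PP} Poineau, J.; Pulita, A. {\it The convergence Newton polygon of a $p$-adic differential equation II: continuity and finiteness on Berkovich curves}. Acta Math. 214 (2015).

\end{thebibliography}
\end{document}
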